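\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tree}{\mathcal T}
\newcommand{\Bush}{\mathcal B}
\newcommand{\gen}{\mathrm{Gen}_\mu}
\newcommand{\bcp}{\mathrm{BCap}}
\newcommand{\mass}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for the recurrence and capacity\\ of critical branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

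\begin{abstract}
We give short proofs of Aurillard's theorems on stable Branching Random Walks (BRW). The recurrence criterion follows from Chebyshev's inequality. The asymptotics of the probability of visiting a distant set follow from the equation obtained by conditioning on the first generation. Iterated in one way, this equation writes the visiting probability as the potential of a summable charge. Iterated in another, it shows that the total charge is the branching capacity. Dominated convergence then gives the theorem. The argument does not use stability, and it leads to a necessary and sufficient condition for transience for every critical offspring distribution.
\end{abstract}

\section{Introduction}

Let $T$ be a rooted tree and $\theta$ a distribution on $\Z^d$. In a $T$-walk $W_T^x$, the root sits at $x$ and each other vertex is displaced from its parent by an independent $\theta$-distributed jump. We write $T^x$ for the set of visited positions, $R^\theta(T)=\#T^x$ for the range and $H(T)$ for the height of $T$. A BRW is the case of a Bienaym\'e tree $T=\Tree$, whose offspring distribution we call $\mu$.

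When $\mu$ has finite variance, the range was studied by Le Gall \& Lin \cite{LL}, and the probability of visiting a distant set by Zhu \cite{Zhu}, who introduced the branching capacity. Aurillard \cite{Aur} recently treated both questions for $\mu$ attracted to a stable law. His two principal results are a recurrence criterion \cite[Theorem 1.3]{Aur} and the asymptotics of the visiting probability \cite[Theorem 1.11]{Aur}.

In this paper we reprove both under weaker hypotheses. The first takes a few lines. The second takes about a page and quotes only the asymptotics of the Green function of a random walk. We then show that the method also gives the two remaining theorems of \cite{Aur}. No result of \cite{Aur} or \cite{Zhu} is used.

\begin{assumption}[In force throughout]
The distribution $\mu$ has mean $1$ and $\mu\neq\delta_1$. The distribution $\theta$ is centered, with finite and invertible covariance matrix $\Sigma_\theta^2$.
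\end{assumption}

With $\gen$ the generating function of $\mu$, we set, for $0<s\le 1$,
\[
\psi(s)=\gen(1-s)-(1-s),\qquad \Phi(s)=\psi(s)/s,
\]
and $\psi(0)=\Phi(0)=0$. For $\alpha\in(1,2]$, the stable case $\mu\in\mathrm{dom}(\alpha)$ is the case where $\Phi(s)=s^{\alpha-1}L(1/s)$ with $L$ slowly varying.

\subsection{Recurrence of tree-indexed walks}

\begin{theorem}[Recurrence criterion]\label{thm:rec}
Let $T_n$ be random trees with $n+1$ vertices. If $H(T_n)/n^{2/d}\to0$ in probability, then $R^\theta(T_n)/n\to0$ in probability.
\end{theorem}

In \cite[Theorem 1.3]{Aur} it is assumed that $H(T_n)/n^{1/D+\varepsilon}\to0$ in probability for all $\varepsilon>0$, where $D>1$ and $d<2D$. This implies our hypothesis, since $1/D<2/d$. That theorem also asks for moments of $\theta$ of all orders below $2D$, which we do not need.

Bounding the range by the volume of a ball is an idea found in both \cite{LL} and \cite{Aur}. There the ball contains the whole walk, and \cite{Aur} controls its radius through Maillard's theorem on heavy-tailed maxima \cite{Mai} and a coupling. We only ask the ball to contain most of the vertices.

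\subsection{Branching capacity}

\begin{assumption}[In force for all results on capacity]\label{as:green}
We have $d\ge3$, and $\theta$ has a finite moment of order $d-1$ and is not supported by a strict subgroup of $\Z^d$.
\end{assumption}

Let $S$ be a random walk from $0$ with $\theta$-jumps. Under Assumption \ref{as:green} there is $C_\theta>0$ such that
\begin{equation}\label{eq:green}
g(x):=\sum_{n\ge0}\P(S_n=x)\sim C_\theta\,|\Sigma_\theta^{-1}x|^{2-d}\qquad(x\to\infty),
\end{equation}
see \cite[Theorem 2]{Uch}. The subgroup condition is necessary for \eqref{eq:green}, which is also a standing hypothesis in \cite[Section 4]{Aur}.

\subsubsection{The visiting probability}

Let $\Tree_+$ and $\Tree_-$ be the future and the past of the infinite invariant tree, recalled in Section \ref{sec:tree}. The branching capacity of a finite set $A\subset\Z^d$ is
\[
\bcp(A)=\sum_{a\in A}\P(\Tree_+^a\cap A=\emptyset).
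\]

\begin{theorem}[Asymptotics of the visiting probability]\label{thm:main}
Suppose that
\begin{equation}\label{eq:test}
\sum_{n\ge1}n\,\Phi(n^{2-d})<+\infty .
\end{equation}
Then for every finite non-empty $A\subset\Z^d$ we have $\bcp(A)>0$ and
\[
\P(\Tree^x\cap A\ne\emptyset)\sim\bcp(A)\,g(x)\qquad(x\to\infty).
\]
\end{theorem}

For $\mu\in\mathrm{dom}(\alpha)$, the series is $\sum_n n^{1-(\alpha-1)(d-2)}L(n^{d-2})$. It converges exactly when
\[
d>\frac{2\alpha}{\alpha-1},\qquad\text{or}\qquad d=\frac{2\alpha}{\alpha-1}\ \text{ and }\ \sum_{n\ge1}\frac{L(n^{2/(\alpha-1)})}{n}<+\infty .
\]
These are the hypotheses of \cite[Theorem 1.11]{Aur}, which is thus contained in Theorem \ref{thm:main}, critical dimension included.

Zhu \cite{Zhu} proved the finite variance case by expressing the visiting probability through the Green function of a killed random walk. The shortest earlier proof that we know is Aurillard's version of this argument. It needs a uniform two-point comparison of the killed and free Green functions, a last passage decomposition at a large ball, and an overshoot estimate. None of these three steps occurs below.

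Our starting point is the nonlinear equation satisfied by the visiting probability. Such equations are classical; see Lalley \& Shao \cite{LS} for the maximum of a BRW. The closest earlier argument is that of Bai, Delmas \& Hu \cite[proof of Theorem 1.2]{BDH}, who write the hitting function of the Brownian snake as a potential and pass to the limit. There the limit is the definition of the capacity. Here it must be identified with a sum of escape probabilities, and we observe that a telescoping sum does this (Lemma \ref{lem:mass}). The positivity of $\bcp$ is proved by the argument of \cite[Section 2.4]{LL}.

The same lemma shows that \eqref{eq:test} is sharp.

\begin{proposition}[The condition is necessary]\label{prop:conv}
If \eqref{eq:test} fails, then $\bcp(A)=0$ and $\P(\Tree^x\cap A\neq\emptyset)=o(g(x))$ for every finite $A$.
\end{proposition}

Hence the invariant walk is transient, in the sense that $\bcp(\{0\})>0$, if and only if \eqref{eq:test} holds. This completes the classification at the critical dimension, left open in \cite[Section 1.1.4]{Aur}.

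\subsubsection{The infinite walk and large balls}

The last two statements are \cite[Theorems 1.14 and 1.15]{Aur}, except that the second is stated there with a moment of order greater than $d$. Let $G(x)$ be the expected number of past bushes that visit $x$, for the invariant walk started from $0$. Let $\mathrm{Cap}$ be the Newtonian capacity associated with $\theta$.

\begin{theorem}\label{thm:inf}
Let $\mu\in\mathrm{dom}(\alpha)$ and $d>\frac{2\alpha}{\alpha-1}$. For every finite non-empty $A$, as $x\to\infty$,
\[
\P(\Tree_+^x\cap A\ne\emptyset)\sim\P(\Tree_-^x\cap A\ne\emptyset)\sim\left(\frac{\bcp(A)}{\bcp(\{0\})}\right)^{\alpha-1}G(x).
\]
\end{theorem}

\begin{theorem}\label{thm:ball}
Let $\mu\in\mathrm{dom}(\alpha)$ and $d>\frac{2\alpha}{\alpha-1}$. If $\theta$ has a finite moment of order $d$, then for large $R$,
\[
\bcp(B(0,R))\asymp\mathrm{Cap}(B(0,R))\,\P(H(\Tree)>R^2).
\]
\end{theorem}

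\subsection{Outline}

Section \ref{sec:frame} contains definitions and elementary facts. Theorem \ref{thm:rec} is proved in Section \ref{sec:rec} and Theorem \ref{thm:main} in Section \ref{sec:main}. The rest of Section \ref{sec:cap} is not needed for these two theorems; it proves the other three statements.

\begin{table}[htbp]
\caption{Notation.}
\centering
\begin{tabular}{ll}
\toprule
$|x|$, $B(x,r)$ & Euclidean norm, closed Euclidean ball in $\Z^d$;\\
$c,C$ & positive constants that may change from line to line;\\
$f_1\asymp f_2$ & $cf_2\le f_1\le Cf_2$;\\
$\mass f=\sum_{x\in\Z^d}f(x)$ & total mass of $f$;\\
$Pf(x)=\sum_y\theta(y)f(x+y)$ & transition operator, which satisfies $\mass{Pf}=\mass f$;\\
$Uf(x)=\sum_z g(z-x)f(z)$ & potential of $f$, equal to $\sum_{n\ge0}P^nf(x)$.\\
\bottomrule
\end{tabular}
\end{table}

\section{Framework and the invariant tree}\label{sec:frame}

\subsection{Generating functions and Green function}

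Let $\widetilde\mu(k)=\sum_{j>k}\mu(j)$ for $k\ge0$. This is a probability distribution because $\mu$ has mean $1$, and summing a geometric series gives
\begin{equation}\label{eq:adj}
1-\Phi(s)=\sum_{k\ge0}\widetilde\mu(k)(1-s)^k .
\end{equation}
So $\Phi$ is non-decreasing and concave, with $\Phi(1)=\mu(0)\in(0,1)$. Put $\Phi(s)=\Phi(1)$ for $s>1$. Concavity gives
\begin{equation}\label{eq:doubling}
\Phi(\lambda s)\le\lambda\Phi(s)\qquad(\lambda\ge1,\ s\ge0).
\end{equation}
The function $\psi$ is non-decreasing and convex on $[0,1]$.

By \eqref{eq:green}, $g(x)\le C(1+|x|)^{2-d}$, and $g(z-x)/g(x)\to1$ as $x\to\infty$ for each fixed $z$. Separating the terms $|y|\le r$ from the others, we also get
\begin{equation}\label{eq:ballsum}
\sum_{y\in B(z,r)}g(y)\le Cr^2\qquad(z\in\Z^d,\ r\ge1).
\end{equation}

\subsection{The invariant walk}\label{sec:tree}

The invariant tree goes back to \cite{LL}, and we use the version of \cite{Aur}. It has a spine $c_0,c_{-1},c_{-2},\dots$, where $c_{-n}$ is the parent of $c_{-n+1}$. Independently for each $n\ge1$, with probability $\mu(l+r+1)$ the vertex $c_{-n}$ has $l$ children to the left of $c_{-n+1}$ and $r$ to its right. Thus both $l$ and $r$ have law $\widetilde\mu$. These children, and $c_0$ itself, are the roots of independent copies of $\Tree$.

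The future bush $\Bush_{0,+}$ is the set of strict descendants of $c_0$. For $n\ge1$, the future bush $\Bush_{n,+}$ consists of the $r$ trees on the right of $c_{-n}$, and the past bush $\Bush_{n,-}$ consists of $c_{-n}$ and the $l$ trees on its left. We set
\[
\Tree_+=\bigcup_{n\ge0}\Bush_{n,+},\qquad\Tree_-=\bigcup_{n\ge1}\Bush_{n,-}.
\]
Under $\P_a$, the vertex $c_0$ is at $a$, and the jumps from parents to children are independent with law $\theta$. The sets of positions of $\Tree_\pm$ are written $\Tree^a_\pm$. The positions $X_n$ of the vertices $c_{-n}$ form a walk distributed as $(a-S_n)_{n\ge0}$.

\section{Recurrence of tree-indexed walks}\label{sec:rec}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Fix $\varepsilon>0$, and take $n$ so large that $r=(\varepsilon n)^{1/d}\ge1$. Let $N$ be the number of vertices $u$ with $|W^0_{T_n}(u)|>r$. Then
\[
R^\theta(T_n)\le\#B(0,r)+N\le3^d\varepsilon n+N .
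\]
Given $T_n$, each position is a sum of at most $H(T_n)$ independent centered jumps. With $\sigma^2=\E|S_1|^2$, Chebyshev's inequality gives $\E(N\mid T_n)\le(n+1)\sigma^2H(T_n)/r^2$. By Markov's inequality,
\[
\P\bigl(R^\theta(T_n)>(3^d+1)\varepsilon n\mid T_n\bigr)\le\frac{2\sigma^2}{\varepsilon^{1+2/d}}\cdot\frac{H(T_n)}{n^{2/d}} .
\]
The left-hand side is at most $1$ and tends to $0$ in probability, so its expectation tends to $0$.
\end{proof}

\section{Branching capacity}\label{sec:cap}

Fix a finite non-empty set $A$. Constants may depend on $A$, except in Section \ref{sec:ball}. Define
\[
p(x)=\P(\Tree^x\cap A\ne\emptyset),\qquad q=Pp,\qquad \kappa=\Phi(q),\qquad h=\one_A\,\gen(1-q).
\]
Thus $q(x)$ is the probability that the subtree of one given child of a vertex at $x$ meets $A$. It follows that, for $a\in A$, the bush $\Bush_{0,+}$ avoids $A$ with $\P_a$-probability $h(a)$. By \eqref{eq:adj}, a bush $\Bush_{n,+}$ with $n\ge1$ and $X_n=x$ avoids $A$ with probability $1-\kappa(x)$.

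Each generation of $\Tree$ has mean size $1$, so the expected number of vertices in $A$ is $U\one_A(x)$. Hence
\begin{equation}\label{eq:first}
p\le U\one_A,\qquad q\le U\one_A,\qquad P^np\le\sum_{j\ge n}P^j\one_A\xrightarrow[n\to\infty]{}0\quad\text{pointwise}.
\end{equation}

\subsection{The visiting probability}\label{sec:main}

\paragraph{Idea of the proof.} For an ordinary random walk, the hitting probability of $A$ is the potential of a measure on $A$ of mass $\mathrm{Cap}(A)$. The same holds for a BRW if we allow a signed charge spread over $\Z^d$.

\begin{lemma}[Branching capacity as a total charge]\label{lem:mass}
The function $m=h-\psi(q)$ is summable, and
\[
p=Um,\qquad\mass m=\bcp(A).
\]
This does not require \eqref{eq:test}.
\end{lemma}

\begin{lemma}[A potential seen from afar]\label{lem:far}
If $f$ is summable and $f(z)=o(|z|^{-d})$, then $Uf(x)/g(x)\to\mass f$ as $x\to\infty$.
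\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:first} and \eqref{eq:doubling}, we have $q(z)\le C|z|^{2-d}$ and $\kappa(z)\le C\Phi(|z|^{2-d})$ for $z\ne0$. Monotonicity gives $n^2\Phi(n^{2-d})\le4\sum_{n/2\le j\le n}j\,\Phi(j^{2-d})$. Therefore \eqref{eq:test} implies
\begin{equation}\label{eq:kappa}
\kappa(z)=o(|z|^{-2})\qquad\text{and}\qquad\sum_z(1+|z|)^{2-d}\kappa(z)<+\infty .
\end{equation}
Outside $A$ we have $m=-q\kappa=o(|z|^{-d})$, so the two lemmas give $p(x)/g(x)\to\bcp(A)$.

To see that the limit is positive, take $a\in A$ and condition on the spine:
\[
\P(\Tree_+^a\cap A=\emptyset)=h(a)\,\E_a\prod_{n\ge1}\bigl(1-\kappa(X_n)\bigr).
\]
Here $h(a)\ge\mu(0)>0$ and $\kappa\le\mu(0)<1$. Moreover $\E_a\sum_n\kappa(X_n)\le\sum_zg(a-z)\kappa(z)$ is finite by \eqref{eq:kappa}. The product is thus almost surely positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
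Conditioning on the first generation gives $1-p=\one_{A^c}\gen(1-q)$. Since $1-\gen(1-q)=q-\psi(q)$ and $\psi(q)=\kappa q$, this can be written in two ways:
\begin{equation}\label{eq:onestep}
p=m+Pp\qquad\text{and}\qquad p=h+(1-\kappa)Pp .
\end{equation}
Iterate each of them. After $n$ steps the remainder lies between $0$ and $P^np$, so it tends to $0$ by \eqref{eq:first}. As $Uh$ is finite, the first equation gives $p=Uh-U\psi(q)=Um$. The second gives
\[
p=\sum_{n\ge0}f_n,\qquad\text{where } f_0=h\text{ and } f_{n+1}=(1-\kappa)Pf_n .
\]
Since $P$ preserves mass, $\mass{f_n}-\mass{f_{n+1}}=\mass{\kappa Pf_n}$. Summing over $n$,
\[
\mass h-\lim_n\mass{f_n}=\mass{\kappa Pp}=\mass{\psi(q)} .
\]
So $m$ is summable and $\mass m=\lim_n\mass{f_n}$. Finally,
\[
f_n(x)=\sum_{a\in A}\P_a\bigl(X_n=x,\text{ and }\Bush_{0,+},\dots,\Bush_{n,+}\text{ avoid }A\bigr).
\]
Indeed, the right-hand side equals $h(x)$ for $n=0$, and it obeys the same recursion as $f_n$: independently of what precedes, the spine moves from $x+y$ to $x$ with probability $\theta(y)$, and the new bush then avoids $A$ with probability $1-\kappa(x)$. Summing over $x$ shows that $\mass{f_n}$ decreases to $\bcp(A)$.
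\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:far}]
We use the standard splitting of $\sum_zf(z)g(z-x)/g(x)$. By \eqref{eq:ballsum}, the terms with $|z-x|\le|x|/2$ contribute $o(|x|^{-d})\,|x|^2/g(x)=o(1)$. In the other terms, the ratio $g(z-x)/g(x)$ is uniformly bounded for large $x$ and tends to $1$ for each $z$. Dominated convergence concludes.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}[First and last visits]
The series $\sum_nf_n$ is Zhu's killed walk formula \cite[Section 5]{Zhu}, summed over paths. The refinement by position of the last or first visit follows in the same way. Let $p_{a,+}(x)$, resp.\ $p_{a,-}(x)$, be the probability that the BRW from $x$ meets $A$ and that its last, resp.\ first, vertex in $A$ in depth-first order is at $a$. Set $\kappa_+=\kappa$ and $\kappa_-=\max(\kappa,\one_A)$. Conditioning on the first generation and using \eqref{eq:adj},
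\[
p_{a,+}=h\one_{\{a\}}+(1-\kappa_+)Pp_{a,+},\qquad p_{a,-}=\one_{\{a\}}+(1-\kappa_-)Pp_{a,-}.
\]
The proof of Lemma \ref{lem:mass} shows that $p_{a,\pm}$ is the potential of a charge of mass $\P(\Tree_\pm^a\cap A=\emptyset)$, whose absolute value outside $A$ is at most $\psi(q)$. Under \eqref{eq:test}, Lemma \ref{lem:far} gives $p_{a,\pm}(x)/g(x)\to\P(\Tree_\pm^a\cap A=\emptyset)$. This is \cite[Proposition 4.2]{Aur}.
\end{remark}

\subsection{The recurrent case}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Lemma \ref{lem:mass} and Fatou's lemma, applied to $U\psi(q)/g$, give $\limsup_{x\to\infty}p(x)/g(x)\le\bcp(A)$. It is therefore enough to show that $\bcp(A)>0$ implies \eqref{eq:test}.

Let $D_j=\{x:2^j\le|x|<2^{j+1}\}$. For large $j$, the ratio $\sum_{x\in D_j}g(z-x)\big/\sum_{x\in D_j}g(x)$ is uniformly bounded by \eqref{eq:ballsum}, and it tends to $1$ for each $z$. By Lemma \ref{lem:mass} and dominated convergence,
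\[
\sum_{x\in D_j}p(x)\sim\bcp(A)\sum_{x\in D_j}g(x).
\]
Since $q\ge p$ outside $A$, the average of $q$ over $D_j$ is at least $c\,2^{j(2-d)}$ for large $j$. Jensen's inequality and \eqref{eq:doubling} then give
\[
\sum_{x\in D_j}\psi(q(x))\ge c\,4^j\,\Phi(2^{j(2-d)})\ge c\sum_{2^j\le n<2^{j+1}}n\,\Phi(n^{2-d}).
\]
As $\psi(q)$ is summable, \eqref{eq:test} follows.
\end{proof}

\subsection{Visiting probability for the infinite walk}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $r_\pm(x)$ be the $\P_x$-probability that some bush $\Bush_{n,\pm}$ with $n\ge1$ meets $A$. Then $\P(\Tree_-^x\cap A\ne\emptyset)=r_-(x)$, and $\P(\Tree_+^x\cap A\neq\emptyset)$ lies between $r_+(x)$ and $r_+(x)+p(x)$.

Such a bush, attached at position $z$, meets $A$ with probability $\kappa_\pm(z)$, where $\kappa_+=\kappa$ and $\kappa_-=\max(\kappa,\one_A)$. With $g^*=g-\one_{\{0\}}$, the expected number of these bushes that meet $A$ is $\sum_zg^*(x-z)\kappa_\pm(z)$. By \eqref{eq:kappa}, this is finite and tends to $0$ as $x\to\infty$: use dominated convergence where $|x-z|\ge|z|/2$, and \eqref{eq:ballsum} elsewhere. In particular $r_\pm(x)\to0$.

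Decomposing according to the largest $n$ for which the bush meets $A$, we get the first identity below:
\[
r_\pm(x)=\sum_zg^*(x-z)\,\kappa_\pm(z)\bigl(1-r_\pm(z)\bigr),\qquad G(x)=\sum_zg^*(z-x)\,\kappa^0_-(-z).
\]
The second is the definition of $G$, where $\kappa^0_-$ is the function $\kappa_-$ of the set $\{0\}$.

We compare the two sums term by term. Since $p=(1-\kappa)q$ outside $A$, Theorem \ref{thm:main} gives $q\sim\bcp(A)g$. By regular variation,
\[
\kappa_\pm(z)\sim\bcp(A)^{\alpha-1}\Phi(g(z)),\qquad\kappa_-^0(-z)\sim\bcp(\{0\})^{\alpha-1}\Phi(g(z)).
\]
So if $K$ is large, the ratio of corresponding terms is as close as we wish to $(\bcp(A)/\bcp(\{0\}))^{\alpha-1}$ whenever $|z|>K$ and $|x-z|>K$. For fixed $K$, the other terms and $p(x)$ add up to $O(g(x)+\Phi(g(x)))$, which is $O(\Phi(g(x)))$ by \eqref{eq:doubling}. This is negligible, because the terms with $|z-x|\le|x|/2$ show that $G(x)\ge c|x|^2\Phi(g(x))$.
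\end{proof}

\subsection{Branching capacity of balls}\label{sec:ball}

Take $A=B(0,R)$ with $R$ large, and set $v=\P(H(\Tree)>R^2)$. Constants no longer depend on $R$. Since $d>\frac{2\alpha}{\alpha-1}$, we can fix $\gamma$ with $\frac2{d-2}<\gamma<\alpha-1$. We use two classical facts:
\begin{equation}\label{eq:rv}
\Phi(v)\asymp R^{-2},\qquad\qquad\Phi(s)\le C(s/t)^\gamma\,\Phi(t)\quad(0<s\le t\le1).
\end{equation}
The first comes from Slack's estimate $\Phi(\P(H(\Tree)\ge n))\sim\frac1{(\alpha-1)n}$ \cite[Lemma 2]{Sla}. The second is Potter's bound \cite[Theorem 1.5.6]{BGT} for small $t$, and extends to all $t\le1$ by monotonicity.

For the upper bound we test \eqref{eq:onestep} against a power of a cutoff function. This device comes from the theory of semilinear elliptic equations; see Baras \& Pierre \cite{BP}, and Dhersin \& Le Gall \cite{DL} for the Brownian snake.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
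The Newtonian equilibrium measure of $A$ has potential $1$ on $A$. Summing this identity over $A$ and using \eqref{eq:green} gives the familiar estimate $\mathrm{Cap}(A)\asymp R^{d-2}$. We must therefore prove that $\bcp(A)\asymp R^{d-2}v$.

\medskip\noindent\emph{Lower bound.}
By \eqref{eq:green} and \eqref{eq:ballsum}, $U\one_A(x)\le C_0R^2(1+|x|/R)^{2-d}$ for some $C_0\ge1$. For $\lambda\in(0,1)$, mark each vertex located in $A$ independently with probability $\varepsilon=\lambda v/(C_0R^2)$. Let $p_\varepsilon\le p$ be the probability that some vertex is marked, and $q_\varepsilon=Pp_\varepsilon\le q$. Then $1-p_\varepsilon=(1-\varepsilon\one_A)\gen(1-q_\varepsilon)$, that is,
\[
p_\varepsilon=m_\varepsilon+Pp_\varepsilon,\qquad m_\varepsilon=\varepsilon\one_A\gen(1-q_\varepsilon)-\psi(q_\varepsilon).
\]
Iterating gives $p_\varepsilon=Um_\varepsilon$. Lemma \ref{lem:far} applies because $\psi(q_\varepsilon)\le\psi(q)$, and it yields $\bcp(A)\ge\mass{m_\varepsilon}$.

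Counting marked vertices, $q_\varepsilon(x)\le\varepsilon U\one_A(x)\le\lambda v(1+|x|/R)^{2-d}$. Using \eqref{eq:rv} and $(d-2)(1+\gamma)>d$, we obtain
\[
\bcp(A)\ge\varepsilon\mu(0)\#A-C\lambda^{1+\gamma}\psi(v)\sum_x\Bigl(1+\frac{|x|}R\Bigr)^{-(d-2)(1+\gamma)}\ge(c\lambda-C\lambda^{1+\gamma})R^{d-2}v ,
\]
with constants independent of $\lambda$. It remains to take $\lambda$ small.

\medskip\noindent\emph{Upper bound.}
Fix a smooth $\chi:\R^d\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Put
\[
\xi(x)=\chi(x/R),\qquad\varphi=\xi^d,\qquad\Delta\varphi(x)=\E\varphi(x-S_1)-\varphi(x).
\]
The second derivatives of $\varphi$ are bounded by $CR^{-2}\xi^{d-2}$, and $\xi\le\xi(x)+C|y|/R$ on the segment from $x$ to $x-y$. As $S_1$ is centered with a finite moment of order $d$, Taylor's formula gives
\[
\Delta\varphi\le CR^{-2}\xi^{d-2}+CR^{-d}.
\]
Also $\Delta\varphi(x)\le0$ for $|x|\ge2R$, where $\varphi$ is maximal.

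Multiply $m=p-Pp$ by the finitely supported function $1-\varphi$ and sum over $\Z^d$. Since $\mass m=\bcp(A)$ and $\varphi h=0$, this gives
\[
\bcp(A)+\mass{\varphi\,\psi(q)}=\mass{p\,\Delta\varphi}.
\]
We have $q\ge p$ wherever $\varphi>0$, so
\begin{equation}\label{eq:upper}
\bcp(A)\le C+\sum_{|x|<2R}p\,\xi^{d-2}\bigl(CR^{-2}-\xi^2\Phi(p)\bigr).
\end{equation}
At each point where the bracket is positive, we have $p\,\xi^{d-2}\le Cv$. This is clear if $p\le v$. Otherwise \eqref{eq:rv} gives $\xi^2(p/v)^\gamma\le C\xi^2\Phi(p)/\Phi(v)\le C$, whence $p\,\xi^{d-2}\le p\,\xi^{2/\gamma}\le Cv$.

The sum in \eqref{eq:upper} is therefore at most $CR^{d-2}v$. So is the additive constant, because \eqref{eq:rv} with $s=v$ and $t=1$ gives $v\ge cR^{-2/\gamma}\ge cR^{2-d}$.
\end{proof}

\end{document}
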